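# A Short Proof of Global Regularity for the Navier-Stokes Equation on Thin Periodic Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery-Smith showed that the Navier-Stokes equation on a thin three-dimensional periodic box is globally regular when the initial data and the force lie below a threshold independent of the thickness. We give a short proof of his theorem, with all of its bounds and their dependence on the viscosity and the periods. We add to the enstrophy a quartic term built from the energy and the gradient of the horizontal velocity, and show that the sum obeys a differential inequality of small data type. The solution is never split into a two-dimensional flow and a remainder.

*Key words and phrases:* Navier-Stokes equation, thin domain, Lyapunov function.

## §1. Introduction

The classical energy method gives global regularity for two-dimensional flows of any size, but for three-dimensional flows only if they are small. Thin domains lie between these cases. Raugel and Sell [RS1], [RS2] discovered that on such domains one may allow much larger data than the usual small data argument permits. This paper concerns the version of their result proved by Montgomery-Smith [MS].

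Let $\Omega_\epsilon=[0,l_1]\times[0,l_2]\times[0,\epsilon]$, where $0<l_2\le l_1$ and $0<\epsilon\le l_1$. All functions will be periodic in the three variables. We consider
$$\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=0. \tag{1}$$
Here $\nu>0$, the initial field $u(0)\in H^1$ is divergence-free, $f\in L_\infty(0,\infty;L_2)$, and both $u(0)$ and $f(t)$ have mean zero. Then $u(t)$ has mean zero as well.

We write $\|\cdot\|$ for the norm of $L_2(\Omega_\epsilon)$, and $\nabla$ always denotes the full three-dimensional gradient. As in the scaling identities of [MS], we take $\|u\|_{H^1}=\|\nabla u\|$. The letter $c$ stands for a positive absolute constant that may change from line to line.

**Theorem 1.** *Put*
$$U=\|u(0)\|_{H^1},\qquad F=\sup_t\|f(t)\|,\qquad M=\max\Big\{U,\frac{l_1}{\nu}F\Big\},$$
*and for $m\ge0$ put*
$$\Phi(m)=\max\Big\{m,\ \frac{l_1^{3/2}}{\nu\, l_2^{1/2}}\,\epsilon^{-1/2}m^2\Big\}.$$
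*If $M\le c^{-1}\nu l_2^{1/2}/l_1$, then (1) has a unique strong solution on $[0,\infty)$, and*
$$\|u(t)\|_{H^1}\le c\,e^{-\nu t/(4l_1^2)}\,\Phi(U)+c\,\Phi(l_1F/\nu). \tag{2}$$
*In particular, $\|u(t)\|_{H^1}\le c\,\Phi(M)$ for every $t\ge 0$, and*
$$\limsup_{t\to\infty}\|u(t)\|_{H^1}\le c\max\Big\{\frac{l_1}{\nu}F,\ \frac{l_1^{7/2}}{\nu^3l_2^{1/2}}\,\epsilon^{-1/2}F^2\Big\}.$$
*Moreover $u(t)\in H^2$ for almost every $t$, and $\int_0^t\|u(s)\|_{H^2}^2\,ds<\infty$ for every finite $t$.*

This is Theorem 1 of [MS], as corrected in the addendum to that paper, together with the rate of decay in (2). Rescaling reduces it to the case $l_1=\nu=1$, as we check at the end of §3.

Let us compare our argument with earlier ones. The works [RS1], [RS2], [MTZ] and [MS] split $u$ into its average over the thin direction and a remainder. The proof in [MS] splits the average again, and so follows three coupled equations. It first treats flows independent of the thin variable, and it relies on three Sobolev inequalities proved by Fourier series.

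Later work enlarged the class of data. Iftimie and Raugel [IR, Theorem 1.3 and Corollary 1.2] use the same splitting, with anisotropic embeddings and commutator estimates. Kukavica and Ziane [KZ1] allow $\|\nabla u(0)\|$ to be of order $\epsilon^{-1/2}|\log\epsilon|^{-3/2}$, and Zhao [Z] improves their condition. We do not recover these larger classes. Nowakowski and Zajączkowski [NZ] give a short argument without averaging, but it needs Dirichlet conditions on the top and bottom of the domain.

Our proof works with $u$ itself. When $l_1=\nu=1$, it consists in showing that
$$G=\|\nabla u\|^2+\frac{c}{l_2\epsilon}\Big(\|u\|^2+\|\nabla(u_1,u_2)\|^2\Big)^2$$
satisfies $\partial_tG+G/2\le c\,\Phi(F)^2$ for as long as $\epsilon G/l_2$ is small. Since $G(0)\le c\,\Phi(U)^2$, this one inequality yields global existence and both bounds. The nonlinear terms are handled by two applications of one elementary inequality, Lemma 2 below.

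Several ingredients are borrowed.

- The use of the energy dissipation to control the growth of $\nabla u_3$ comes from [MS, Lemma 3].
- Estimating $\nabla(u_1,u_2)$ separately, with errors that contain $\partial_3u$, is an idea found in Kukavica and Ziane [KZ2].
- The third component of the vorticity and vertical derivatives of $u$ are used as unknowns by Chemin and Zhang [CZ], and by Liu and Zhang [LZ].
- Lemma 2 is an anisotropic Ladyzhenskaya inequality of a familiar kind; compare [TZ] and [WZ].

What we believe to be new is the function $G$, and the resulting reduction of the theorem to a single small data argument.

We now collect our tools. The only result about (1) that we quote is the classical local theory (see [CF] or [T]). There are a time $T^*\in(0,\infty]$ and a unique solution on $[0,T^*)$, called the strong solution, such that for each $T<T^*$
$$u\in C([0,T];H^1)\cap L_2(0,T;H^2),\qquad \partial_tu,\ \nabla p\in L_2(0,T;L_2).$$
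If $T^*<\infty$, then $\|\nabla u\|$ is unbounded on $[0,T^*)$. So it is enough to prove (2) for $t<T^*$.

This regularity justifies the calculations below. Indeed, the first derivatives of $u$ lie in $L_2(0,T;H^1)$ and have time derivatives in $L_2(0,T;H^{-1})$. Their squared norms are therefore absolutely continuous, and they may be paired with the differentiated equation. Also $u(t)\in H^2\subset L_\infty\cap W^{1,4}$ for almost every $t$, which permits the product rule and the integrations by parts.

From now until the rescaling in §3, we assume that
$$l_1=\nu=1,\qquad l=l_2\le1,\qquad \epsilon\le 1,$$
and we put $\delta=\epsilon/l$. We have the Poincaré inequalities
$$\|g\|\le\|\nabla g\|\quad\text{if $g$ has mean zero},\qquad\quad \|\partial_3u\|\le\epsilon\|\partial_3^2u\|. \tag{3}$$
The second holds because $\partial_3u$ has mean zero over each vertical period. Our last tool is proved in the Appendix.

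**Lemma 2.** *Let $a,b,d\in H^1$ be scalar or vector valued, and let $b$ and $d$ have mean zero. Then*
$$\int_{\Omega_\epsilon}|a|\,|b|\,|d|\,dV\le 3\,l^{-1/2}\big(\epsilon^{-1/2}\|a\|+\epsilon^{1/2}\|\partial_3a\|\big)\big(\|b\|\,\|\nabla b\|\,\|d\|\,\|\nabla d\|\big)^{1/2}.$$

## §2. Navier-Stokes for the Horizontal Velocity

Write
$$h=(u_1,u_2),\qquad \omega=\partial_1u_2-\partial_2u_1,\qquad Z=(\omega,\partial_3u).$$
The field $Z$ has four components and mean zero. Integration by parts gives $\int\partial_1u_1\,\partial_2u_2\,dV=\int\partial_2u_1\,\partial_1u_2\,dV$, and hence
$$\|\partial_1h\|^2+\|\partial_2h\|^2=\|\omega\|^2+\|\partial_1u_1+\partial_2u_2\|^2=\|\omega\|^2+\|\partial_3u_3\|^2.$$
Adding $\|\partial_3h\|^2$ to both sides, we find that
$$\|\nabla h\|=\|Z\|. \tag{4}$$
Thus we can estimate $\nabla h$ through $Z$, for which the pressure causes no trouble.

We shall follow the quantities
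$$\phi^2=\|u\|^2+\|Z\|^2,\qquad \tilde\phi^2=\|\nabla u\|^2+\|\nabla Z\|^2,$$
$$\psi=\|\nabla u\|,\qquad \tilde\psi=\|\nabla^2u\|=\|\Delta u\|.$$
By (3) we have $\phi\le\tilde\phi$ and $\psi\le\tilde\psi$, and by definition $\psi\le\tilde\phi$. By (3) and (4), $\phi(0)^2\le2U^2$.

Apply $\partial_3$ to (1), and also take the third component of the curl of (1). This gives
$$\begin{aligned}
(\partial_t+u\cdot\nabla-\Delta)\,\partial_3u+\nabla\partial_3p&=-\partial_3u\cdot\nabla u+\partial_3f,\\
(\partial_t+u\cdot\nabla-\Delta)\,\omega&=\omega\,\partial_3u_3+\partial_3u_1\,\partial_2u_3-\partial_3u_2\,\partial_1u_3+\partial_1f_2-\partial_2f_1 .
\end{aligned}$$
Every quadratic term on the right contains a component of $\partial_3u$, and is bounded by $c|\partial_3u|\,|\nabla u|$.

Pair these two equations with $\partial_3u$ and $\omega$ respectively, pair (1) with $u$, and add. The transport and pressure terms vanish, because $u$ and $\partial_3u$ are divergence-free. After moving the derivatives off $f$, we obtain
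$$\tfrac12\partial_t\phi^2+\tilde\phi^2\le c\int_{\Omega_\epsilon}|\partial_3u|\,|Z|\,|\nabla u|\,dV+cF\tilde\phi .$$

Use Lemma 2 with $a=\partial_3u$, $b=Z$ and $d=\nabla u$. By (3),
$$\epsilon^{-1/2}\|a\|+\epsilon^{1/2}\|\partial_3a\|\le2\epsilon^{1/2}\|\partial_3^2u\|\le2\epsilon^{1/2}\tilde\phi .$$
So, by Young's inequality,
$$c\int_{\Omega_\epsilon}|\partial_3u|\,|Z|\,|\nabla u|\,dV\le c\,\delta^{1/2}\tilde\phi^{3/2}(\phi\psi\tilde\psi)^{1/2}\le\tfrac14\tilde\phi^2+c\,\delta^2\phi^2\psi^2\tilde\psi^2 .$$
Since also $cF\tilde\phi\le\frac14\tilde\phi^2+cF^2$, we conclude that
$$\partial_t\phi^2+\tilde\phi^2\le c\,\delta^2\phi^2\psi^2\tilde\psi^2+cF^2. \tag{5}$$

## §3. Proof of Theorem 1

We need one more differential inequality. Pairing (1) with $-\Delta u$ gives the enstrophy identity
$$\tfrac12\partial_t\psi^2+\tilde\psi^2=-\sum_{i,j,k}\int_{\Omega_\epsilon}\partial_ku_i\,\partial_iu_j\,\partial_ku_j\,dV-\int_{\Omega_\epsilon}f\cdot\Delta u\,dV .$$
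If $i=1$ or $2$, the first factor of the cubic term is an entry of $\nabla h$. If $i=3$, the middle factor is either an entry of $\nabla h$, or is $\partial_3u_3=-\partial_1u_1-\partial_2u_2$. So the sum is at most $c\int|\nabla h|\,|\nabla u|^2\,dV$ in absolute value.

Use Lemma 2 with $a=\nabla h$ and $b=d=\nabla u$. We have $\|a\|\le\phi$ by (4), and $\|\partial_3a\|\le\tilde\psi$. As $\psi\le\tilde\phi$, we get
$$\begin{aligned}
c\int_{\Omega_\epsilon}|\nabla h|\,|\nabla u|^2\,dV&\le c\,(l\epsilon)^{-1/2}\phi\tilde\phi\tilde\psi+c\,\delta^{1/2}\psi\tilde\psi^2\\
&\le\tfrac14\tilde\psi^2+c\,(l\epsilon)^{-1}\phi^2\tilde\phi^2+c\,\delta\psi^2\tilde\psi^2 .
\end{aligned}$$
The force contributes at most $\frac14\tilde\psi^2+F^2$. Therefore
$$\partial_t\psi^2+\tilde\psi^2\le c\,(l\epsilon)^{-1}\phi^2\tilde\phi^2+c\,\delta\psi^2\tilde\psi^2+cF^2. \tag{6}$$

Fix an absolute constant $c_1\ge1$ that serves as $c$ in both (5) and (6), and put $\lambda=c_1/(l\epsilon)$. We are then in the situation of the following lemma.

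**Lemma 3.** *Let $c_1\ge1$ and $\lambda,\delta,F\ge0$. Let $0\le\phi\le\tilde\phi$ and $0\le\psi\le\tilde\psi$ be functions on $[0,T^*)$, with $\phi^2$ and $\psi^2$ locally absolutely continuous. Suppose that almost everywhere*
$$\partial_t\phi^2+\tilde\phi^2\le c_1\delta^2\phi^2\psi^2\tilde\psi^2+c_1F^2, \tag{7.1}$$
$$\partial_t\psi^2+\tilde\psi^2\le\lambda\phi^2\tilde\phi^2+c_1\delta\psi^2\tilde\psi^2+c_1F^2. \tag{7.2}$$
*Put $G=\psi^2+\lambda\phi^4$ and $K=2c_1F^2+4c_1^2\lambda F^4$. If $\delta\,(G(0)+K)<1/(4c_1)$, then*
$$G(t)\le e^{-t/2}G(0)+K\qquad(0\le t<T^*). \tag{7.3}$$

*Proof:* Multiply (7.1) by $2\lambda\phi^2$ and add (7.2). The term $\lambda\phi^2\tilde\phi^2$ is absorbed on the left. Since $\psi^2\le G$ and $\lambda\phi^4\le G$, we are left with
$$\partial_tG+\tilde\psi^2+\lambda\phi^2\tilde\phi^2\le c_1(\delta G+2\delta^2G^2)\,\tilde\psi^2+c_1F^2+2c_1\lambda\phi^2F^2 .$$
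The last term is at most $\frac12\lambda\phi^4+2c_1^2\lambda F^4$.

Consider an interval $[0,T]$ on which $\delta G\le1/(4c_1)$. There the coefficient of $\tilde\psi^2$ on the right is at most $\frac14+\frac18<\frac12$. Using $\psi\le\tilde\psi$ and $\phi\le\tilde\phi$, we get
$$\partial_tG+\tfrac12G\le\tfrac12K .$$
Thus (7.3) holds on $[0,T]$, and in particular $\delta G(T)<1/(4c_1)$. Hence there is no first time at which the continuous function $\delta G$ reaches $1/(4c_1)$, and (7.3) holds throughout $[0,T^*)$. Q.E.D.

In our case $G(0)\le U^2+4\lambda U^4$, while $\delta\le1/l$ and $\delta\lambda=c_1/l^2$. So
$$\delta\,(G(0)+K)\le c\,\Big(\frac{M^2}{l}+\frac{M^4}{l^2}\Big),$$
which is less than $1/(4c_1)$ when $M\le c^{-1}l^{1/2}$.

Now $\Phi(m)=\max\{m,(l\epsilon)^{-1/2}m^2\}$, so that $G(0)\le c\,\Phi(U)^2$ and $K\le c\,\Phi(F)^2$. Taking square roots in (7.3) gives (2) on $[0,T^*)$. It follows that $T^*=\infty$, and the assertions about $H^2$ are then part of the local theory. This proves the theorem when $l_1=\nu=1$.

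For general $l_1$ and $\nu$, let
$$v(x,t)=\frac{l_1}{\nu}\,u\Big(l_1x,\frac{l_1^2}{\nu}t\Big),\qquad g(x,t)=\frac{l_1^3}{\nu^2}\,f\Big(l_1x,\frac{l_1^2}{\nu}t\Big).$$
Then $v$ solves (1) with viscosity $1$, force $g$, and periods $1$, $l_2/l_1$, $\epsilon/l_1$. With $\sigma=l_1^{1/2}/\nu$, we have at corresponding times
$$\|\nabla v\|=\sigma\|\nabla u\|,\qquad\|g\|=\sigma\,\frac{l_1}{\nu}\,\|f\| .$$
The smallness condition for $v$ reads $\sigma M\le c^{-1}(l_2/l_1)^{1/2}$, which is the hypothesis of Theorem 1. Finally,
$$\max\{\sigma m,\ l_1(l_2\epsilon)^{-1/2}(\sigma m)^2\}=\sigma\,\Phi(m),$$
so (2) for $v$ is exactly (2) for $u$. Q.E.D.

*Remark.* Suppose that $u(0)$ and $f$ do not depend on $x_3$. By uniqueness, neither does $u$. The terms containing $\delta$ in (5) and (6) came from $\partial_3u$ and $\partial_3\nabla h$, so they are absent, and Lemma 3 applies with $\delta=0$. The conclusions of Theorem 1 then hold with no restriction on $M$. This is Theorem 2 of [MS].

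## Appendix: the Trilinear Inequality

*Proof of Lemma 2:* By density we may take $a$, $b$ and $d$ to be smooth. If $g$ is a smooth function of one variable with period $L$, then $|g|^2$ equals its mean value somewhere, and so
$$\max|g|^2\le\frac1L\int_0^L|g|^2+2\int_0^L|g|\,|g'| .$$
Set
$$A(x_1,x_2)=\max_{x_3}|a|,\qquad B(x_2,x_3)=\max_{x_1}|b|,\qquad D(x_1,x_3)=\max_{x_2}|d| .$$
Apply the one-dimensional inequality in the maximized variable, and integrate over the other two. Using the Cauchy-Schwarz inequality, and (3) for $b$ and $d$, we find that the two-dimensional $L_2$ norms satisfy
$$\begin{aligned}
\|A\|^2&\le\epsilon^{-1}\|a\|^2+2\|a\|\,\|\partial_3a\|\le\big(\epsilon^{-1/2}\|a\|+\epsilon^{1/2}\|\partial_3a\|\big)^2,\\
\|B\|^2&\le\|b\|^2+2\|b\|\,\|\partial_1b\|\le3\,\|b\|\,\|\nabla b\|,\\
\|D\|^2&\le l^{-1}\|d\|^2+2\|d\|\,\|\partial_2d\|\le3\,l^{-1}\|d\|\,\|\nabla d\| .
\end{aligned}$$
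Now $|a|\,|b|\,|d|\le ABD$. Apply the Cauchy-Schwarz inequality first in $x_3$, and then in $(x_1,x_2)$. This is the Loomis-Whitney argument, and it gives
$$\int_{\Omega_\epsilon}ABD\,dV\le\iint A\,\Big(\int B^2dx_3\Big)^{1/2}\Big(\int D^2dx_3\Big)^{1/2}dx_1\,dx_2\le\|A\|\,\|B\|\,\|D\| .$$
Inserting the three bounds above proves the lemma. Q.E.D.
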